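\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Prb}{\mathbb P}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\Fu}{\mathcal F}
\newcommand{\Du}{\mathcal D}
\newcommand{\Lu}{\mathcal L}
\newcommand{\Pu}[1]{\Pi_{\mathrm u,\infty}^{(#1)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
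\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt,leftmargin=2em}
\title{\Large\bfseries A short proof of the phase transition for uniform Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li and Liu showed that, for large $r$, the $(r-2)$-uniform Tur\'an densities of families of $r$-graphs are the finite-palette Lagrangians below $4r^{-r}$ together with all numbers in $[4r^{-r},1]$. We give a short proof. Below the threshold, a greedy clustering of the colors replaces their Hilbert-space argument. Above it, we write down explicit polynomials whose maxima fill an interval, so the interval theorems of Li, Liu, and Pikhurko and of Li, Liu, and Mubayi are no longer needed. The only results on Tur\'an densities that we assume are the palette characterization and separation theorems.
\end{abstract}

\section{Introduction}\label{sec:intro}
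Let $r\ge3$. An \emph{$r$-graph} is a collection of $r$-subsets, its edges, of a finite vertex set. Given an $(r-2)$-graph $G$, write $\mathcal K_r(G)$ for the collection of $r$-sets all of whose $(r-2)$-subsets are edges of $G$. Call an $n$-vertex $r$-graph $H$ \emph{$(d,\eta)$-dense} if
\[
|H\cap\mathcal K_r(G)|\ge d|\mathcal K_r(G)|-\eta n^r
\]
holds for all $(r-2)$-graphs $G$ on its vertex set. Let $\Fu$ be a family of $r$-graphs, each with at least one edge; the family may be empty or infinite. Its \emph{uniform Tur\'an density} $\pi_{r-2}(\Fu)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $\Fu$-free $(d,\eta)$-dense $r$-graphs exist for every $\eta>0$. The set of all these densities is denoted by $\Pu r$.

These questions go back to Erd\H{o}s and S\'os~\cite{es} and are surveyed in~\cite{reiher}. Reiher, R\"odl, and Schacht~\cite{rrs} showed that no $3$-graph has uniform density in $(0,1/27)$. At the other end, Li, Liu, and Pikhurko~\cite{llp} found an interval $[1-\delta,1]$ inside $\Pu3$. For ordinary Tur\'an densities, such an interval had been found by Liu and Pikhurko~\cite{lp}, and Li, Liu, and Mubayi~\cite{llm} obtained all of $[r!/r^r,1]$ for large $r$.

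Uniform densities are governed by palettes. This was discovered by Lamaison~\cite{lamaison} for a single $3$-graph, and Lin, Sun, Wang, and Zhou~\cite{lswz} proved it for all families and uniformities. A \emph{finite $r$-palette} is a set $P\subseteq C^r$ of \emph{admissible} tuples over a nonempty finite set $C$ of \emph{colors}. We put
\[
\Lambda_P(\bx)\coloneqq\sum_{(c_1,\ldots,c_r)\in P}x_{c_1}\cdots x_{c_r},
\]
and the \emph{Lagrangian} $\lambda(P)$ is the maximum of $\Lambda_P$ over probability vectors $\bx$ on $C$. Let $\Du_r$ be the set of Lagrangians of finite $r$-palettes. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Li and Liu~{\cite[Theorem 1.1]{ll}}]\label{thm:main}
If $r$ is sufficiently large, then $\Pu r=\bigl(\Du_r\cap[0,4r^{-r})\bigr)\cup[4r^{-r},1]$.
\end{theorem}

The inclusion $\Du_r\subseteq\Pu r$ is easy (Proposition~\ref{prop:realize}). The substance lies in the next two statements, both also due to Li and Liu.

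\begin{theorem}\label{thm:attain}
Let $r\ge3$. If $\pi_{r-2}(\Fu)<4r^{-r}$, then $\pi_{r-2}(\Fu)\in\Du_r$.
\end{theorem}

\begin{theorem}\label{thm:interval}
If $r$ is sufficiently large, then $[4r^{-r},1]\subseteq\Pu r$.
\end{theorem}

For Theorem~\ref{thm:attain} we keep two ideas from~\cite{ll}: the relevant palettes contain no long ladders, and the Hessian at an optimal weighting behaves like a squared distance. Li and Liu go on to embed the colors in a Hilbert space, prove that a limit measure is atomic, sample a countable palette from it, and compress that palette to a finite one. We use only a weak triangle inequality. If colors are chosen greedily, each as far as possible from the earlier ones, then either a bounded number of them approximate all colors, or Fatou's lemma produces a ladder.

The proof of Theorem~\ref{thm:interval} in~\cite{ll} has three ingredients, and we replace each of them.
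\begin{enumerate}
\item It imports from~\cite{llp} an interval of limits of palette Lagrangians, built on a tower of expanding $2$-lifts. We use one cubic polynomial in two sequences of weights. A single exchange argument shows that its optimal weights are comparable to $2^{-i}$, and its coefficients then act as the digits of its maximum. Redundant digits are used for the same purpose in~\cite{llp}.
\item It moves this interval to the threshold by a $12$-uniform construction. We keep the outline, which Li and Liu credit to~\cite{llm}: a base part fixes the weights, and a small additional part sweeps out overlapping intervals. Our base part is a quadratic form on a cycle, and two short inequalities suffice to analyze it.
\item It extends the interval by means of the theorem of Li, Liu, and Mubayi. All we need instead is a palette with Lagrangian slightly above the minimum, and a two-term polynomial provides one.
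\end{enumerate}

Section~\ref{sec:palettes} introduces compact palettes, and Section~\ref{sec:attain} proves Theorem~\ref{thm:attain}. The cubic and the cyclic constructions occupy Sections~\ref{sec:cubic} and~\ref{sec:cycle}. Section~\ref{sec:interval} deduces Theorems~\ref{thm:interval} and~\ref{thm:main}.

\section{Palettes and Lagrangians}\label{sec:palettes}
Write $[m]\coloneqq\{1,\ldots,m\}$ and $\N\coloneqq\{1,2,\ldots\}$. An $r$-graph is \emph{$P$-colorable} if one can order its vertices and give each $(r-1)$-set $S$ a color $\chi(S)$ so that
\[
\bigl(\chi(e\setminus\{v_1\}),\ldots,\chi(e\setminus\{v_r\})\bigr)\in P
\qquad\text{for each edge }e=\{v_1<\cdots<v_r\}.
\]
If no member of $\Fu$ is $P$-colorable, then $P$ is \emph{$\Fu$-deficient}. This property survives the deletion of colors and tuples. A \emph{homomorphism} $P\to Q$ is a map of colors that sends admissible tuples to admissible tuples. Pushing weights forward along it shows that $\lambda(P)\le\lambda(Q)$. Reversing all tuples of $Q$ gives a palette $\operatorname{rev}(Q)$ with the same Lagrangian.

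We quote the following theorem. For $r=3$, part (ii) was proved earlier in~\cite{kpss,kklt}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{lswz}}]\label{thm:tools}
Let $r\ge3$.
\begin{enumerate}
\item For every family $\Fu$, the density $\pi_{r-2}(\Fu)$ is the supremum of $\lambda(P)$ over finite $\Fu$-deficient $r$-palettes $P$.
\item If $P,Q$ are finite $r$-palettes and every $P$-colorable $r$-graph is $Q$-colorable, then $P\to Q$ or $P\to\operatorname{rev}(Q)$. In particular, $\lambda(P)\le\lambda(Q)$.
\end{enumerate}
\end{theorem}

In~\cite{lswz}, part (i) has $|P|/|C|^r$ in place of $\lambda(P)$. The two suprema agree, because cloning colors preserves deficiency and simulates any rational weighting.

It is convenient to allow infinitely many colors. Let $\Nb\coloneqq\N\cup\{\infty\}$ be the one-point compactification of $\N$. A \emph{color space} $C$ is a nonempty disjoint union of finitely many points and finitely many copies of $\Nb$. For $r\ge1$, an \emph{$r$-kernel} is an upper semicontinuous function $W\colon C^r\to\{0,1,2,\ldots\}$. Thus $W$ is bounded and each set $\{W\ge j\}$ is closed. A \emph{compact $r$-palette} is a closed subset of $C^r$, identified with its indicator kernel. Colorability is defined as for finite palettes.

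A \emph{weighting} is a nonnegative summable vector $\bx$ indexed by $C$. Put
\[
\Lambda_W(\bx)\coloneqq\sum_{c_1,\ldots,c_r\in C}W(c_1,\ldots,c_r)\,x_{c_1}\cdots x_{c_r},
\]
and let $\lambda(W)$ be the supremum of $\Lambda_W$ over weightings of total weight $1$. The supremum for total weight $r$ is the \emph{relative Lagrangian} $\rho(W)\coloneqq r^r\lambda(W)$.

\begin{lemma}\label{lem:compact}
The supremum defining $\lambda(W)$ is attained. If kernels $W_i$ converge pointwise and monotonically to a kernel $W$, then $\lambda(W_i)\to\lambda(W)$.
\end{lemma}
\begin{proof}
The weightings of total weight $1$ are the probability measures on $C$, and they form a weakly compact set. On this set $\Lambda_W$ is upper semicontinuous, being a finite sum of product measures of closed sets. Hence it has a maximum.

By dominated convergence, $\Lambda_{W_i}\to\Lambda_W$ pointwise. For an increasing sequence, it remains to exchange two suprema. For a decreasing sequence, put $\ell\coloneqq\lim\lambda(W_i)\ge\lambda(W)$. The sets $\{\Lambda_{W_i}\ge\ell\}$ are nonempty, compact, and nested, and a common point shows that $\lambda(W)\ge\ell$.
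\end{proof}

Let $\Lu_r$ be the set of Lagrangians of compact $r$-palettes, and let $\Sigma_r\coloneqq r^r\Lu_r$ be the set of their relative Lagrangians. The next proposition is a form of the realization principle in~\cite[Proposition 3.1]{llp}.

\begin{proposition}\label{prop:realize}
For $r\ge3$, we have $\Du_r\subseteq\Lu_r\subseteq\Pu r$.
\end{proposition}
\begin{proof}
Finite palettes are compact. Let $P\subseteq C^r$ be a compact palette, and let $\Fu$ consist of the $r$-graphs that are not $P$-colorable. Obtain a finite set $C_m$ from $C$ by deleting the integers greater than $m$ in each copy of $\Nb$. The palettes $P\cap C_m^r$ are $\Fu$-deficient and increase to $P$, so $\pi_{r-2}(\Fu)\ge\lambda(P)$ by Theorem~\ref{thm:tools}(i) and Lemma~\ref{lem:compact}.

Let $\theta_m\colon C\to C_m$ fix $C_m$ and send each deleted integer to the point $\infty$ of its copy. Put $Q_m\coloneqq\theta_m(P)$. The compact palettes $\theta_m^{-1}(Q_m)$ have Lagrangians $\lambda(Q_m)$, and they decrease to $P$ because $P$ is closed. Hence $\lambda(Q_m)\to\lambda(P)$. If $R$ is finite and $\Fu$-deficient, then every $R$-colorable $r$-graph is $P$-colorable and therefore $Q_m$-colorable. Theorem~\ref{thm:tools}(ii) gives $\lambda(R)\le\lambda(Q_m)$ for all $m$, so $\pi_{r-2}(\Fu)\le\lambda(P)$.
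\end{proof}

We also need four standard operations; compare~\cite{ll,llp}.

\begin{lemma}\label{lem:operations}
Let $r,s,j,m\in\N$.
\begin{enumerate}
\item If $a\in\Sigma_r$ and $b\in\Sigma_s$, then $ab\in\Sigma_{r+s}$.
\item We have $1,2,\ldots,s!\in\Sigma_s$.
\item If $a\in\Lu_r$ and $s\ge jr$, then $a^j\in\Lu_s$.
\item If $a\in\Lu_r$, then $1-(1-a)m^{1-r}\in\Lu_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), concatenate the tuples of two palettes on disjoint color spaces. By AM--GM, it is best to give these spaces total weights $r$ and $s$. For (ii), admit the required number of orderings of $s$ distinct colors. For (iii), the palette $P^j\times C^{s-jr}$ has polynomial $\Lambda_P^j$ on weightings of total weight $1$.

For (iv), take $m$ disjoint copies of a palette with Lagrangian $a$, and also admit all tuples that meet more than one copy. If the copies have total weights $w_1,\ldots,w_m$, the least possible weight of the inadmissible tuples is $(1-a)\sum_iw_i^r$. This is smallest when all $w_i$ equal $1/m$.
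\end{proof}

\section{Attainment below the threshold}\label{sec:attain}
In this section $r\ge3$ and all palettes are finite. A palette is \emph{rainbow} if no admissible tuple repeats a color. For distinct $p,q\in[r]$, a \emph{frame} of \emph{type} $(p,q)$ is an $r$-tuple $A$ of colors with positions $p$ and $q$ left blank. Write $A(u,v)$ for the tuple obtained by placing $u$ in position $p$ and $v$ in position $q$. An \emph{$m$-ladder} in $P$ consists of colors $b_1,\ldots,b_m$ and frames $A_1,\ldots,A_m$ such that $A_i(b_i,b_j)\in P$ whenever $i<j$.

The first lemma and its recoloring rule come from~\cite[Section 3]{ll}. Working with frames removes the need for Ramsey's theorem.

\begin{lemma}\label{lem:ladder}
If $\pi_{r-2}(\Fu)<4r^{-r}$, then there is an $M$ such that every $\Fu$-deficient palette is rainbow and has no $M$-ladder.
\end{lemma}
\begin{proof}
Suppose that an admissible tuple repeats a color. Weighting each color by its multiplicity in this tuple shows that the relative Lagrangian is at least $4$. By Theorem~\ref{thm:tools}(i), deficient palettes are therefore rainbow. In particular, for each type $(p,q)$, some $F_{p,q}\in\Fu$ is colorable by the palette on $[r]\setminus\{q\}$ whose only tuple is $(1,\ldots,q-1,p,q+1,\ldots,r)$. Let $m$ be the largest number of vertices of any $F_{p,q}$, and put $M\coloneqq r^2m$.

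A palette $P$ with an $M$-ladder has an $m$-ladder whose frames share one type $(p,q)$. Reverse its numbering if $p<q$, so that $A_i(b_i,b_j)\in P$ whenever $j-i$ has the sign of $p-q$. Identify the ordered vertex set of $F_{p,q}$ with a subset of $[m]$, and recolor its $(r-1)$-sets as follows. If $S$ has color $\ell$, then $S$ \emph{selects} its $(q-1)$st smallest vertex when $\ell<q$, and its $q$th smallest vertex when $\ell>q$. If $S$ selects $i$, its new color is the $\ell$th entry of $A_i(b_i,b_i)$.

Consider an edge $v_1<\cdots<v_r$. Deleting $v_\ell$ with $\ell\ne q$ leaves a set of color $\ell$, which selects $i\coloneqq v_q$. Deleting $v_q$ leaves a set of color $p$, which selects $j\coloneqq v_{q-1}$ if $p<q$ and $j\coloneqq v_{q+1}$ if $p>q$. The edge thus receives the admissible tuple $A_i(b_i,b_j)$. Hence $F_{p,q}$ is $P$-colorable, and $P$ is not deficient.
\end{proof}

Let $P$ be rainbow, with an optimal probability weighting $\bx$ whose coordinates are all positive. A \emph{random frame} $A$ has a uniformly random type and independent entries with distribution $\bx$. Put
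\[
h(u,v)\coloneqq\Prb[A(u,v)\in P]=\frac{\partial_u\partial_v\Lambda_P(\bx)}{r(r-1)}.
\]
This function is symmetric, and $h(u,u)=0$.

\begin{lemma}\label{lem:cluster}
In this setting, the following hold.
\begin{enumerate}
\item For all colors $u,v,w$, we have $h(u,w)\le2h(u,v)+2h(v,w)$.
\item If the colors split into $k$ classes with $h\le\eps$ on all pairs within a class, then the restriction of $P$ to some set of at most $k$ colors has Lagrangian at least $\lambda(P)-\binom r2\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), consider the direction that adds $1$ to each of $x_u,x_w$ and subtracts $2$ from $x_v$. The second derivative of $\Lambda_P$ at $\bx$ in this direction is $r(r-1)\bigl(2h(u,w)-4h(u,v)-4h(v,w)\bigr)$. It is nonpositive by optimality.

For (ii), the admissible tuples with two entries in one class have total weight at most $\binom r2\sum x_ux_vh(u,v)\le\binom r2\eps$, where the sum runs over ordered pairs in a common class. Once these tuples are deleted, the polynomial is affine in the weights of each class. So, one class at a time, we can move all weight of the class to a single color without lowering the value, as in~\cite{ms}.
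\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Put $t\coloneqq\pi_{r-2}(\Fu)$ and take $M$ from Lemma~\ref{lem:ladder}. Choose $\Fu$-deficient palettes $P_n$ with $\lambda(P_n)\to t$. Fix an optimal weighting of each, delete the colors of weight zero, and let $h_n$ be the function defined above.

Choose colors $v_1^n,v_2^n,\ldots$ of $P_n$, with repetitions allowed, so that $v_j^n$ maximizes $\min_{i<j}h_n(v_i^n,\cdot)$ for each $j\ge2$. A random frame $A$ of $P_n$ defines a random digraph
\[
\Gamma_n\coloneqq\{(i,j)\in\N^2\colon A(v_i^n,v_j^n)\in P_n\}.
\]
The space $\{0,1\}^{\N^2}$ is compact, so after passing to a subsequence we may assume that $\Gamma_n$ converges in distribution to a random digraph $\Gamma$. Then
\[
h(i,j)\coloneqq\Prb[(i,j)\in\Gamma]=\lim_{n\to\infty}h_n(v_i^n,v_j^n)
\]
is symmetric and satisfies the inequality of Lemma~\ref{lem:cluster}(i).

\begin{claim}
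There are $i<j$ with $h(i,j)=0$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose not. Let $J\subseteq\N$ be infinite, and take distinct $i,i'\in J$. For every $j$, we have $h(i,j)+h(i',j)\ge h(i,i')/2>0$. Hence one of the two, say $i$, satisfies $\limsup_{j\in J}h(i,j)>0$. By Fatou's lemma, with positive probability $i$ has infinitely many out-neighbors in $J$ in the digraph $\Gamma$.

Apply this $M$ times, starting from $J_0\coloneqq\N$. For each $\ell\in[M]$, we obtain $i_\ell\in J_{\ell-1}$ and a digraph $D_\ell$ in the support of the law of $\Gamma$ such that
\[
J_\ell\coloneqq\{j\in J_{\ell-1}\colon(i_\ell,j)\in D_\ell\}
\]
is infinite. In particular, $(i_\ell,i_{\ell'})\in D_\ell$ whenever $\ell<\ell'$. For each $\ell$, the digraph $\Gamma$ agrees with $D_\ell$ on $\{i_1,\ldots,i_M\}$ with positive probability, and so does $\Gamma_n$ for all large $n$. Thus some $P_n$ has frames $A_1,\ldots,A_M$ with $A_\ell(v_{i_\ell}^n,v_{i_{\ell'}}^n)\in P_n$ whenever $\ell<\ell'$. This is an $M$-ladder, contrary to Lemma~\ref{lem:ladder}.
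\end{proof}

Fix such $i<j$, so that $\eps_n\coloneqq h_n(v_i^n,v_j^n)\to0$. By the choice of $v_j^n$, every color $u$ of $P_n$ has $h_n(v_\ell^n,u)\le\eps_n$ for some $\ell<j$. By Lemma~\ref{lem:cluster}(i), the colors split into fewer than $j$ classes with $h_n\le4\eps_n$ within each class. Lemma~\ref{lem:cluster}(ii) now gives deficient palettes with fewer than $j$ colors whose Lagrangians tend to $t$. There are only finitely many such palettes up to relabeling, so one of them has Lagrangian $t$.
\end{proof}

\section{A cubic construction}\label{sec:cubic}
Our source of intervals is the following proposition. Its palettes may overlap, and their sum is taken as a sum of kernels.

\begin{proposition}\label{prop:cubic}
There are a color space $C$, an integer $q$, and reals $0<a<b$ with the following property. For every $v\in[a,b]$, there are compact $3$-palettes $Q_1,\ldots,Q_q$ on $C$ such that $\rho(Q_j)\le4$ for all $j$ and $\rho(Q_1+\cdots+Q_q)=v$.
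\end{proposition}
\begin{proof}
Let $C$ consist of two copies of $\Nb$, with weights $\bx=(x_i)_{i\in\Nb}$ and $\by=(y_i)_{i\in\Nb}$. For $i\in\N$, put $X_i\coloneqq\sum_{i\le j\le\infty}x_j$ and $Y_i\coloneqq\sum_{i\le j\le\infty}y_j$, and write $X\coloneqq X_1$ and $Y\coloneqq Y_1$. For integers $j\le0$, we use the abbreviations $x_j\coloneqq2^{-j}X$ and $y_j\coloneqq2^{-j}Y$. Set
\[
\eta_i\coloneqq2^{-i/4}\quad\text{and}\quad K\coloneqq4\prod_{i\in\N}(1-\eta_i)^{-1}<\infty,
\]
and choose positive integers $D\ge8K^6$ and $L$ with $2^L>2(D+2)K^6$. For a digit sequence $d\in\{0,\ldots,D\}^{\N}$, define
\begin{equation}\label{eq:cubic}
f_d(\bx,\by)\coloneqq NX^2Y+\sum_{i\in\N}d_ix_i^2y_i+(D+2)x_\infty^2y_\infty-\sum_{i\in\N}y_{\lfloor i/2\rfloor-L}\,(x_i-X_{i+1})^2,
\end{equation}
where $N$ is a large integer chosen below. The last sum penalizes a weight $x_i$ for differing from the total weight after it.

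We first check that $f_d(\bx,\by)+f_d(\by,\bx)$ comes from palettes of the required kind. Expand $f_d$ as $\sum w_d(j_1,j_2,j_3)x_{j_1}x_{j_2}y_{j_3}$ over $\Nb^3$, with $w_d$ symmetric in $j_1,j_2$. The term $NX^2Y$ and the penalties with $i\le2L+1$ contribute a locally constant integer function. A penalty with $i>2L+1$ contributes $\pm1$ at the triples with $j_1,j_2\ge i$ and $j_3=\lfloor i/2\rfloor-L$, and $0$ elsewhere. These penalties and the two middle terms of~\eqref{eq:cubic} therefore contribute a function with values in $\{-2,\ldots,D+2\}$. This function equals $D+2$ at $(\infty,\infty,\infty)$. It is locally constant elsewhere, since only finitely many terms contribute near a triple with a finite coordinate. So $w_d$ is upper semicontinuous, and we can fix $N$ such that $1\le w_d\le2N$ for all $d$.

Let $W_d$ be the kernel on $C$ that equals $w_d$ on triples of the shapes $xxy$ and $yyx$, and is zero on all others. Its polynomial is $f_d(\bx,\by)+f_d(\by,\bx)$. For each of the two shapes and each $j\in[2N]$, the triples of that shape with $W_d\ge j$ form a compact palette. Its polynomial is at most $X^2Y$ or $XY^2$, so its relative Lagrangian is at most $4$. These $q\coloneqq4N$ palettes sum to $W_d$. It remains to show that the values $\rho(W_d)$ cover an interval.

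\begin{claim}\label{clm:geometric}
For every $d$, every optimal weighting of $W_d$ of total weight $3$ satisfies $2^ix_i,2^iy_i\in[K^{-1},K]$ for all $i\in\N$.
\end{claim}
\begin{proof}[Proof of the claim]
The maximum is positive, so $X,Y>0$. If we rescale $\bx$ and $\by$ separately, keeping $X+Y=3$, the polynomial is a positive combination of $X^2Y$ and $XY^2$. Both are strictly increasing in $X$ on $[0,1]$ and strictly decreasing on $[2,3]$. Hence $X,Y\in[1,2]$.

Call $i\in\N$ \emph{balanced} if $|x_i-X_{i+1}|\le\eta_iX_i$ and $|y_i-Y_{i+1}|\le\eta_iY_i$. In that case $2x_i$ and $2X_{i+1}$ lie between $(1-\eta_i)X_i$ and $(1-\eta_i)^{-1}X_i$, and likewise for $\by$. So if all indices below $i$ are balanced, then
\begin{equation}\label{eq:scale}
2^iX_i,\ 2^iY_i,\ 2^jx_j,\ 2^jy_j\in[K^{-1},K]\qquad\text{for all integers }j<i.
\end{equation}
It thus suffices to prove that all indices are balanced.

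Let $i$ be the first index that is not. By symmetry, assume that $|x_i-X_{i+1}|>\eta_iX_i$. Replace $x_j$ by $2^{i-j-1}X_i$ and $y_j$ by $2^{i-j-1}Y_i$ for $i\le j<\infty$, and replace $x_\infty,y_\infty$ by $0$. This preserves $X_j$ and $Y_j$ for $j\le i$. In both $f_d(\bx,\by)$ and $f_d(\by,\bx)$, the penalties with index below $i$ are unchanged and all other penalties become zero. By~\eqref{eq:scale}, we gain at least
\[
y_{\lfloor i/2\rfloor-L}\,\eta_i^2X_i^2\ge K^{-1}2^{L-i/2}\cdot2^{-i/2}\cdot K^{-2}4^{-i}=2^LK^{-3}8^{-i}.
\]
The remaining terms lose at most $(D+2)(X_i^2Y_i+X_iY_i^2)\le2(D+2)K^38^{-i}$. By the choice of $L$, the gain exceeds the loss, which contradicts optimality.
\end{proof}

The coefficient of $d_i$ in $\Lambda_{W_d}$ is $m_i\coloneqq x_i^2y_i+x_iy_i^2$. By Claim~\ref{clm:geometric}, at every optimal weighting
\begin{equation}\label{eq:digits}
0<m_i\le8K^6m_{i+1}\le Dm_{i+1}\qquad\text{for all }i\in\N.
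\end{equation}
For a finite word $s$ of digits, let $\rho^-(s)$ and $\rho^+(s)$ be the values of $\rho(W_d)$ for $d=s00\ldots$ and $d=sDD\ldots$, respectively. Let $a$ and $b$ be these two values for the empty word. Then $0<a<b$, since $m_1>0$ at an optimum for $d=00\ldots$.

Let $s$ have length $i-1$, and let $0\le c<D$. At an optimal weighting for $d=(s,c+1,0,0,\ldots)$, changing $d$ to $(s,c,D,D,\ldots)$ adds $D\sum_{j>i}m_j-m_i$, which is nonnegative by~\eqref{eq:digits}. Hence $\rho^-(s,c+1)\le\rho^+(s,c)$. Since $\rho^-(s,0)=\rho^-(s)$ and $\rho^+(s,D)=\rho^+(s)$, the intervals $[\rho^-(s,c),\rho^+(s,c)]$ with $0\le c\le D$ cover $[\rho^-(s),\rho^+(s)]$.

Given $v\in[a,b]$, we can therefore choose $d$ digit by digit so that $\rho^-(s)\le v\le\rho^+(s)$ for each initial segment $s$ of $d$. As $s$ grows, the kernels $W_{s00\ldots}$ increase to $W_d$ and the kernels $W_{sDD\ldots}$ decrease to $W_d$. Lemma~\ref{lem:compact} gives $\rho(W_d)=v$.
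\end{proof}

\section{A cyclic construction}\label{sec:cycle}
We now assemble the palettes $Q_j$ into one palette with relative Lagrangian just above $4$.

\begin{proposition}\label{prop:seed}
There are $r_0\ge3$ and $\gamma>1$ such that $[4,4\gamma]\subseteq\Sigma_{r_0}$.
\end{proposition}

Two inequalities are needed. The first shows that a long private factor $t_1\cdots t_k$ keeps two products from being large at the same time.

\begin{lemma}\label{lem:products}
Let $r>k\ge3$, and let $\alpha=t_1\cdots t_k\,y_1\cdots y_{r-k}$ and $\beta=w_1\cdots w_r$ be products of nonnegative numbers with $\sum_iy_i=\sum_iw_i=r-\sum_it_i$. Then $\alpha\le1$, and if $\alpha+\beta>1$, then $\beta<\ee^{-k/\ee}$.
\end{lemma}
\begin{proof}
AM--GM gives $\alpha\le1$. Let $\tau$ be the mean of the $t_i$. Applying AM--GM to the $t_i$ and $z\le\ee^{z-1}$ to all other factors, we get $\alpha\le(\ee\tau)^k\ee^{-k\tau}$ and $\beta\le\ee^{-k\tau}$. If $\tau\le1/\ee$, then $1+(\ee\tau)^k\le1+k\tau\le\ee^{k\tau}$, so $\alpha+\beta\le1$. Otherwise $\beta<\ee^{-k/\ee}$.
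\end{proof}

The second is a discrete one-dimensional inequality of Nash type~\cite{nash}. What matters is that its constant does not depend on $n$.

\begin{lemma}\label{lem:nash}
Let $\bu$ be a probability vector on $\mathbb Z/n\mathbb Z$, and put $E(\bu)\coloneqq\sum_i(u_i-u_{i+1})^2$. Then $\sum_iu_i^4\le n^{-3}+54E(\bu)$.
\end{lemma}
\begin{proof}
Put $\xi_i\coloneqq u_i-1/n$, $h\coloneqq\max_i|\xi_i|$, $V\coloneqq\sum_i\xi_i^2$, and $E\coloneqq E(\bu)$. We may assume that $h>0$. The sequence $\xi_i|\xi_i|$ takes both signs, so its total variation around the cycle is at least $2h^2$. By Cauchy--Schwarz,
\[
2h^2\le\sum_i|\xi_i-\xi_{i+1}|\,(|\xi_i|+|\xi_{i+1}|)\le2\sqrt{EV}.
\]
Also $V\le nh^2$ and $V\le h\sum_i|\xi_i|\le2h$. Hence $V(1/n+h)\le3h^2\le3\sqrt{EV}$, that is, $V(1/n+h)^2\le9E$. Taylor's formula at $1/n$ and $\sum_i\xi_i=0$ now give $\sum_iu_i^4\le n^{-3}+6V(1/n+h)^2\le n^{-3}+54E$.
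\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Take $C,q,a,b$ from Proposition~\ref{prop:cubic}. Fix $k\ge5$ so large that $\delta\coloneqq\ee^{-k/\ee}$ satisfies
\begin{equation}\label{eq:k}
256\cdot54\,b\delta\le2(1-\delta),
\end{equation}
and put $r_0\coloneqq k+3$. Let $v\in[a,b]$, with its palettes $Q_1,\ldots,Q_q$, and let $n\ge4q+8$ be a multiple of $4$.

Add to $C$ new colors $t_1,\ldots,t_k$, $z_1,\ldots,z_{k-4}$, and $u_i$ for $i\in\mathbb Z/n\mathbb Z$. We denote their weights by the same letters. Let $\bx$ be the weighting of $C$, let $T$ be its total weight, and put $Z\coloneqq\sum_iz_i$ and $U\coloneqq\sum_iu_i$. Define
\[
B(\bu)\coloneqq2\sum_{\{i,j\},\,i\ne j}u_iu_j+\sum_iu_iu_{i+1}=U^2-\tfrac12\sum_i(u_i-u_{i+1})^2
\]
and
\[
R_j(\bu)\coloneqq\sum_iu_iu_{i+1}u_{i+2}u_{i+4j+3}\qquad\text{for }j\in[q].
\]
The form $B$ is the polynomial of a multigraph, and multigraph polynomials were used to obtain non-jumps by R\"odl and Sidorenko~\cite{rs}. The $R_j$ are short versions of the connectors in~\cite[Section 5]{ll}.

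The indices of a monomial of $R_j$ form a run of three and an isolated point, so they determine $i$ and $j$. They also meet each residue class modulo $4$ once. Thus $\sum_jR_j$ is at most the product of the total weights of the four classes, and AM--GM gives
\begin{equation}\label{eq:R}
\sum_{j=1}^qR_j(\bu)\le(U/4)^4\qquad\text{and}\qquad R_j(\bu)\le\sum_iu_i^4.
\end{equation}

There is a compact $r_0$-palette $H$ with polynomial
\[
\Lambda_H=t_1\cdots t_k\,(T+Z)\,B(\bu)+z_1\cdots z_{k-4}\sum_{j=1}^qR_j(\bu)\Lambda_{Q_j}(\bx).
\]
For the first part, fix three orderings of $t_1,\ldots,t_k$. For each monomial $u_iu_j$ of $B$, take the first two or all three orderings according to its coefficient, and append $u_i,u_j$ and any color of $C\cup\{z_1,\ldots,z_{k-4}\}$. For the second part, list $z_1,\ldots,z_{k-4}$, then the four colors of a monomial of $R_j$, then any triple of $Q_j$. These tuples are all distinct, and they form a finite union of closed sets.

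Consider a weighting of total weight $r_0$, and put
\[
\alpha\coloneqq t_1\cdots t_k\,(T+Z)(U/2)^2\qquad\text{and}\qquad\beta\coloneqq z_1\cdots z_{k-4}\,(T/3)^3(U/4)^4.
\]
Lemma~\ref{lem:products} applies to these two products. Write $\bu=U\hat\bu$ and $\bx=(T/3)\hat\bx$, where $\hat\bu$ and $\hat\bx$ have total weights $1$ and $3$, and put $E\coloneqq E(\hat\bu)$. Then
\begin{equation}\label{eq:H}
\Lambda_H=4\alpha\Bigl(1-\frac E2\Bigr)+256\beta\sum_{j=1}^qR_j(\hat\bu)\Lambda_{Q_j}(\hat\bx).
\end{equation}
For $s\ge0$, let $\Psi(s)$ be the maximum of $4\alpha+256s\beta$ over nonnegative $t_i,z_i,T,U$ with sum $r_0$. The function $\Psi$ is continuous and does not depend on $n$ or $v$. We have $\alpha=1$ when all $t_i=1$, $U=2$, and $T+Z=1$, and this is compatible with $\beta>0$. Hence $\Psi(0)=4$, and $\Psi(s)>4$ for $s>0$.

\begin{claim}
We have $\rho(H)=\Psi(vn^{-3})$.
\end{claim}
\begin{proof}[Proof of the claim]
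Take $\hat\bu$ uniform and $\hat\bx$ optimal for $Q_1+\cdots+Q_q$. Then~\eqref{eq:H} equals $4\alpha+256vn^{-3}\beta$, so $\rho(H)\ge\Psi(vn^{-3})>4$.

Now consider an optimal weighting of $H$. The first bound in~\eqref{eq:R} and $\rho(Q_j)\le4$ give $4<\Lambda_H\le4(\alpha+\beta)$. By Lemma~\ref{lem:products}, we have $\beta<\delta$ and hence $\alpha>1-\delta$. The second bound in~\eqref{eq:R} and Lemma~\ref{lem:nash} give $R_j(\hat\bu)\le n^{-3}+54E$ for all $j$, while $\sum_j\Lambda_{Q_j}(\hat\bx)\le v$. Therefore
\[
\Lambda_H\le4\alpha+256vn^{-3}\beta-(2\alpha-256\cdot54\,v\beta)E\le\Psi(vn^{-3}),
\]
because the coefficient in parentheses is nonnegative by~\eqref{eq:k}.
\end{proof}

Since $a<b$, the intervals $[an^{-3},bn^{-3}]$ for consecutive large multiples $n$ of $4$ overlap, so they cover some interval $(0,s_0]$. By the claim and the intermediate value theorem, $\Sigma_{r_0}$ contains $(4,\Psi(s_0)]$. It contains $4$ by Lemma~\ref{lem:operations}(ii).
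\end{proof}

\section{The upper interval}\label{sec:interval}
It remains to stretch the interval of Proposition~\ref{prop:seed}. In the first step we multiply by powers of a number close to $1$, as Gillott and Randall Shaw~\cite{grs} do for ordinary non-jumps. They obtain that number from a construction of Gu, whereas here Lemma~\ref{lem:products} suffices. The use of joins near density $1$ follows~\cite{llp}.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Proposition~\ref{prop:realize}, it suffices to show that $[4r^{-r},1]\subseteq\Lu_r$ for large $r$. Take $r_0$ and $\gamma$ from Proposition~\ref{prop:seed}.

Choose $k\ge3$ with $1+\ee^{-k/\ee}\le\gamma$, and let $\sigma$ be the relative Lagrangian of a $(k+1)$-palette with polynomial
\[
t_1\cdots t_k\,(z_1+\cdots+z_{k+1})+z_1\cdots z_{k+1}.
\]
The weights $t_i=1$ and $z_i=1/(k+1)$ show that $\sigma>1$, and Lemma~\ref{lem:products} shows that $\sigma\le\gamma$. So finitely many of the intervals $[4\sigma^j,4\gamma\sigma^j]$, $j\ge0$, cover $[4,8]$. By Lemma~\ref{lem:operations}(i), and since $1\in\Sigma_s$ for all $s$, these finitely many intervals lie in a single set $\Sigma_\ell$. Multiplying by the integers in Lemma~\ref{lem:operations}(ii) gives
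\[
[4,\,8(r-\ell)!]\subseteq\Sigma_r\qquad\text{for all }r>\ell.
\]
Choose $r_1>\ell$ such that $8(r-\ell)!\ge4\ee r$ for all $r\ge r_1$. Since $r^r/(r-1)^{r-1}<\ee r$, the set $\Lu_r$ contains $[4r^{-r},4(r-1)^{-(r-1)}]$ for these $r$. Lemma~\ref{lem:operations}(iii) gives $\Lu_{r-1}\subseteq\Lu_r$, so by induction
\begin{equation}\label{eq:low}
[4r^{-r},4r_1^{-r_1}]\subseteq\Lu_r\qquad\text{for all }r\ge r_1.
\end{equation}

Next, $\Lu_{r_0}$ contains an interval $[a',b']$ with $a'<b'<1$. Its images under the maps $x\mapsto1-(1-x)m^{1-r_0}$ lie in $\Lu_{r_0}$ by Lemma~\ref{lem:operations}(iv). They tend to $1$ and overlap for consecutive large $m$. As $1\in\Lu_{r_0}$, we obtain $[\theta,1]\subseteq\Lu_{r_0}$ for some $\theta\in(0,1)$. Choose $j$ with $\theta^j\le4r_1^{-r_1}$. By Lemma~\ref{lem:operations}(iii), we have $[\theta^j,1]\subseteq\Lu_r$ for all $r\ge jr_0$. With~\eqref{eq:low}, this proves the theorem for $r\ge\max\{r_1,jr_0\}$.
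\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:realize} and Theorem~\ref{thm:attain}, the sets $\Pu r$ and $\Du_r$ agree below $4r^{-r}$. Since $\Pu r\subseteq[0,1]$, Theorem~\ref{thm:interval} determines the rest.
\end{proof}

\section{Concluding remarks}
The proof shows that $\Pu r=\Lu_r$ for large $r$, so every uniform density is the Lagrangian of a compact palette with countably many colors.

We have made no effort to keep the uniformity small, and our bound on $r$ in Theorem~\ref{thm:main} is enormous. The longer construction in~\cite{ll} gives an interval starting at $4r^{-r}$ for every $r\ge12$, and Li and Liu remark that Theorem~\ref{thm:main} can be extended to all $r\ge30$. We do not recover these numerical refinements, and we do not treat their results on finite forbidden families and nonclosedness.

\section*{Declaration on the use of AI}
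The arguments and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\bibitem{es} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.
\bibitem{grs} B.~Gillott and B.~Randall Shaw. A note on hypergraph non-jumps. arXiv:2612.05804, 2026.
\bibitem{kpss} D.~King, S.~Piga, M.~Sales, and B.~Sch\"ulke. On possible uniform Tur\'an densities. Preprint, 2025.
\bibitem{kklt} D.~Kr\'al', F.~Ku\v{c}er\'ak, A.~Lamaison, and G.~Tardos. Uniform Tur\'an density---palette classification. arXiv:2505.17325, 2025.
\bibitem{lamaison} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643, 2024.
\bibitem{ll} H.~Li and X.~Liu. On the structure of uniform Tur\'an densities. arXiv:2610.07049, 2026.
\bibitem{llm} H.~Li, X.~Liu, and D.~Mubayi. Theorem on ordinary Tur\'an densities in large uniformity, as quoted in~\cite[Section 1]{ll}.
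\bibitem{llp} H.~Li, X.~Liu, and O.~Pikhurko. Intervals of uniform Tur\'an densities. arXiv:2608.04790, 2026.
\bibitem{lswz} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105, 2026.
\bibitem{lp} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.
\bibitem{ms} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.
\bibitem{nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.
\bibitem{reiher} C.~Reiher. Extremal problems in uniformly dense hypergraphs. \emph{European J. Combin.}, 88:103117, 2020.
\bibitem{rrs} C.~Reiher, V.~R\"odl, and M.~Schacht. Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs. \emph{J. Lond. Math. Soc.}, 97:77--97, 2018.
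\bibitem{rs} V.~R\"odl and A.~Sidorenko. On the jumping constant conjecture for multigraphs. \emph{J. Combin. Theory Ser. A}, 69:347--357, 1995.
\end{thebibliography}
\end{document}
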